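# Exact solution of the $SU(3)$ fit to $B\to PP$ decays and the size of weak annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak-annihilation amplitudes of QCD factorisation are currently estimated from numerical flavour-$SU(3)$ fits to $B\to PP$ decays. We solve the underlying inverse problem analytically. For generic amplitudes, the full set of rates and direct CP asymmetries fixes all 18 complex amplitudes and the $\eta$–$\eta'$ mixing angle, up to an overall phase and exactly one twofold ambiguity. The observables measured so far leave six exactly flat directions, and determine only two of the five pure-annihilation combinations. We give the regions filled by the other three in closed form. At present central values, $\beta_{S1}$ fills an ellipse of semi-major axis $0.24$–$0.35$ even if the experimental errors vanish. The two directions responsible for this ellipse survive factorisable $SU(3)$ breaking. Six further measurements are necessary and sufficient to remove all flat directions.

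## 1 Introduction

Charmless two-body decays of $B_{(s)}$ mesons supply dozens of rates and CP asymmetries, but their use as tests of the Standard Model is limited by hadronic matrix elements. *QCD factorisation* (QCDF) [1,2] computes these at leading power in $\Lambda_{\rm QCD}/m_b$. Weak annihilation is a power correction that has to be modelled, and it dominates the uncertainty of many direct CP asymmetries [3]. *Flavour symmetry* [4,5] needs no heavy-quark expansion, but leaves its amplitudes to be determined by experiment.

The two approaches were joined in [6], reviewed in [3], where 18 complex amplitudes and the $\eta$–$\eta'$ mixing angle were fitted to data. The best constrained annihilation amplitudes came out below $0.04$. Others could reach about $0.3$, which was largely ascribed to experimental errors. Later fits include factorisable $SU(3)$ breaking, without [7] and with [8] the $\eta^{(\prime)}$ channels, and [8] sees no strong sign of enhanced annihilation. Fits that impose relations between electroweak penguins and trees [9] describe the data poorly [10,11]. All these studies are numerical. Multi-modal solutions were noticed in [7], and flat directions have been counted numerically for charmed-baryon decays [12]. To our knowledge it has not been established which $B\to PP$ amplitudes the data can determine, or how many solutions there are.

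In this paper we answer these questions. We find an exact mirror symmetry of the fit, prove that it is the only ambiguity for complete data, and derive the exact ranges of the annihilation amplitudes for the observables now available. We build on amplitude triangles [13], on $U$-spin pairs [14] and on the freedom to reparametrise tree and penguin amplitudes [15]. We do not obtain smaller numerical bounds than the fits. Instead we identify the part of the allowed ranges that better precision will not remove, and the measurements that will.

## 2 Amplitudes and a mirror symmetry of the fit

We combine the tree and penguin parts of each amplitude into $z=(z^T,z^P)\in\mathbb C^2$. For a $b\to D$ transition, $D=d,s$, the decay amplitude and its CP conjugate are

$$
\mathcal A_D(z)=\lambda_u^{(D)}z^T+\lambda_t^{(D)}z^P,\qquad 
\bar{\mathcal A}_D(z)=\lambda_u^{(D)*}z^T+\lambda_t^{(D)*}z^P ,
\tag{1}
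$$

with $\lambda_p^{(D)}=V_{pb}V_{pD}^*$. In the $SU(3)$ limit the $z$ of a channel is read off from [5,6]

$$
\begin{aligned}
&T\,BMUM\Lambda+C\,BM\Lambda\,{\rm Tr}[UM]+P\,BMM\Lambda+S\,BM\Lambda\,{\rm Tr}M\\
&+A\,BUMM\Lambda+A_S\,BUM\Lambda\,{\rm Tr}M\\
&+B\Lambda\left(E\,{\rm Tr}[UMM]+E_S\,{\rm Tr}[UM]\,{\rm Tr}M+P_A\,{\rm Tr}[MM]+P_{SS}({\rm Tr}M)^2\right).
\end{aligned}
\tag{2}
$$

Here $B=(B^-,\bar B^0,\bar B_s)$, $M$ is the nonet matrix of [6], $U={\rm diag}(1,0,0)$, and $\Lambda$ is the unit vector of flavour $D$. All ten coefficients lie in $\mathbb C^2$, and the last two lines describe annihilation. Only nine combinations occur [5], which we choose as

$$
\begin{gathered}
a=P+A,\quad b=P+T,\quad c=C-P,\quad e=E+2P_A,\quad k=P+2P_A,\\
g=P+S,\quad r=S+A_S,\quad h=E_S-2P_A,\quad w=P_A+P_{SS}.
\end{gathered}
\tag{3}
$$

The combinations free of $T,C,P,S$ are spanned by

$$
e,\qquad a-k=A-2P_A,\qquad r-g+k=A_S+2P_A,\qquad h,\qquad w .
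\tag{4}
$$

With $P_A^T=0$, as in [6], the tree components of the first four are the QCDF amplitudes $\beta_1,\beta_2,\beta_{S2},\beta_{S1}$.

The $\eta$ and $\eta'$ enter the diagonal of $M$ as $(\cos\phi/\sqrt2,\cos\phi/\sqrt2,-\sin\phi)$ and $(\sin\phi/\sqrt2,\sin\phi/\sqrt2,\cos\phi)$, respectively [16]. For $X=\eta,\eta'$ let $\Sigma_X$ be the sum of these entries and $\tau_X\Sigma_X$ the first entry. We write $u=\Sigma_\eta$, $v=\Sigma_{\eta'}$, $\tau=\tau_\eta$ and $\tau'=\tau_{\eta'}$, and take $-35^\circ<\phi<54^\circ$, so that $u,v>0$. Then

$$
u^2+v^2=3,\qquad \tau-\tau'=\frac1{\sqrt2\,uv},\qquad 1-3\tau=-\frac{v}{\sqrt2\,u},\qquad 1-3\tau'=\frac{u}{\sqrt2\,v}.
\tag{5}
$$

Expanding (2) gives the 34 channels of table 1, where $X,Y\in\{\eta,\eta'\}$, $\bar\tau=(\tau_X+\tau_Y)/2$ and

$$
\begin{gathered}
N=2a+b+c,\qquad m=e-k,\qquad n=g-k-h,\\
H_X=\Sigma_X[g+(1-2\tau_X)c]/\sqrt2,\qquad 
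w_{XY}=\tau_X\tau_Y(c+e+2k)+\bar\tau\,(g+h-k).
\end{gathered}
\tag{6}
$$

| $b\to d$ | $b\to s$ | $z$ |
|---|---|---|
| $B^-\to K^-K^0$ | $B^-\to\pi^-\bar K^0$ | $a$ |
| $\bar B_s\to K^+\pi^-$ | $\bar B^0\to\pi^+K^-$ | $b$ |
| $\bar B_s\to K^0\pi^0$ | $\bar B^0\to\bar K^0\pi^0$ | $c/\sqrt2$ |
| $\bar B^0\to K^+K^-$ | $\bar B_s\to\pi^+\pi^-,\ \pi^0\pi^0$ | $e$ |
| $\bar B^0\to\pi^+\pi^-$ | $\bar B_s\to K^+K^-$ | $b+e$ |
| $\bar B^0\to K^0\bar K^0$ | $\bar B_s\to K^0\bar K^0$ | $k$ |
| $B^-\to\pi^-\pi^0$ | | $(b+c)/\sqrt2$ |
| $\bar B^0\to\pi^0\pi^0$ | | $e-c$ |
| | $B^-\to K^-\pi^0$ | $(a+b+c)/\sqrt2$ |
| $\bar B_s\to K^0X$ | $\bar B^0\to\bar K^0X$ | $\Sigma_X(g+\tau_Xc)$ |
| $B^-\to\pi^-X$ | | $\Sigma_X(r+\tau_XN)$ |
| | $B^-\to K^-X$ | $\Sigma_X[r+\tau_XN+(1-3\tau_X)a]$ |
| $\bar B^0\to\pi^0X$ | | $Z_X\equiv\Sigma_X(2\tau_Xm-n)/\sqrt2$ |
| | $\bar B_s\to\pi^0X$ | $Z_X+H_X$ |
| $\bar B^0\to XY$ | | $2\Sigma_X\Sigma_Y(w+w_{XY})$ |
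| | $\bar B_s\to XY$ | $2\Sigma_X\Sigma_Y[w+w_{XY}+(\bar\tau-3\tau_X\tau_Y)c+(1-3\bar\tau)g]$ |

*Table 1: Decay amplitudes. Rates for identical mesons carry a factor $1/2$. The 24 channels of the first twelve rows do not contain $h$ or $w$.*

The rate and the direct CP asymmetry of a channel measure

$$
R_D=\tfrac12\big(|\mathcal A_D|^2+|\bar{\mathcal A}_D|^2\big)=z^\dagger G_Dz,\qquad 
\Delta_D=\tfrac12\big(|\mathcal A_D|^2-|\bar{\mathcal A}_D|^2\big)=2J_D\,{\rm Im}(z^{T*}z^P).
\tag{7}
$$

Here $J_D={\rm Im}(\lambda_u^{(D)}\lambda_t^{(D)*})$, with $J_s=-J_d$ by unitarity. The matrix $G_D$ is real, symmetric and positive, with $\det G_D=J_d^2$. We denote the Hermitian product defined by $G_d$ by $\langle\cdot,\cdot\rangle$ and its norm by $\|\cdot\|$. Rates of $B_s$ mesons are understood at decay time zero.

Two positive matrices can be diagonalised together. Hence there is a real substitution $z=L\,(x,y)$ that turns $G_d$ into the unit matrix and $G_s$ into ${\rm diag}(\mu,1/\mu)$. It has $|J_d\det L|=1$, and we choose the sign of $y$ so that $J_d\det L=1$. This gives

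$$
R_d=|x|^2+|y|^2,\qquad R_s=\mu|x|^2+|y|^2/\mu,\qquad \Delta_d=-\Delta_s=2\,{\rm Im}(x^*y),
\tag{8}
$$

where $\mu+1/\mu={\rm Tr}(G_d^{-1}G_s)$ and numerically $\mu\simeq23$. Up to constant phases, which drop out of (7), we therefore have

$$
\mathcal A_d=x-iy,\quad \bar{\mathcal A}_d=x+iy,\quad 
\mathcal A_s=\sqrt\mu\,x+\frac{iy}{\sqrt\mu},\quad \bar{\mathcal A}_s=\sqrt\mu\,x-\frac{iy}{\sqrt\mu}.
\tag{9}
$$

**Result 1.** *The mirror map $z=(x,y)\mapsto\hat z=(x^*,-y^*)$, applied to all nine amplitudes, leaves every rate and every direct CP asymmetry unchanged.*

Indeed, the map conjugates the four expressions in (9), and it commutes with the real linear combinations of table 1. Every minimum of a fit to these observables thus has a partner with the same $\chi^2$.

A mixing-induced asymmetry separates the two. For $\bar B^0\to\pi^+\pi^-$ it is proportional to $\sin(\psi-\omega)$, where $\psi=\arg(\bar{\mathcal A}_d/\mathcal A_d)$ in the convention (9) and $\omega$ is the value of $\psi$ for a pure penguin. The mirror reverses $\psi$. Since $|\lambda_t^{(s)}/\lambda_t^{(d)}|^2$ is close to $\mu$, the angle $\omega$ is small, and the asymmetry changes.

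## 3 Reconstructing the amplitudes from rates and direct CP asymmetries

We call a statement *generic* if, for each $\phi$, it holds outside a set of amplitudes of measure zero. By Fubini's theorem it suffices to exclude a null set of one amplitude with the others held fixed, in any linear coordinates.

**Result 2.** *Generically, the rates and direct CP asymmetries of the 34 channels determine $\phi$ and all nine amplitudes (3), up to an overall phase and the mirror map.*

Call $z$ *measured* if $|\mathcal A_D(z)|$ and $|\bar{\mathcal A}_D(z)|$ are known for one $D$, and *paired* if they are known for both. A tilde marks a second solution with the same data. The proof uses four facts.

**(A)** If $z$ is paired, then $\tilde z=e^{i\theta}z$ or $\tilde z=e^{i\theta}\hat z$. By (8) the data fix $|x|$, $|y|$ and ${\rm Im}(x^*y)$, so only the sign of ${\rm Re}(x^*y)$ and a common phase remain open.

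**(B)** If $z$ is paired, $z_0$ is known and $z+z_0$ is measured, then generically $\tilde z=z$. To see this, write $\mathcal A=\mathcal A_D(z)$ and $\mathcal A_0=\mathcal A_D(z_0)$. The known moduli $|\mathcal A|$ and $|\mathcal A+\mathcal A_0|$ imply that $\tilde{\mathcal A}$ equals $\mathcal A$ or $\mathcal A^*\mathcal A_0/\mathcal A_0^*$. The two cases of (A) then require, respectively,

$$
e^{i\theta}\in\Big\{1,\ \frac{\mathcal A^*\mathcal A_0}{\mathcal A\,\mathcal A_0^*}\Big\}
\qquad\text{or}\qquad 
e^{i\theta}\in\Big\{\frac{\mathcal A}{\mathcal A^*},\ \frac{\mathcal A_0}{\mathcal A_0^*}\Big\}.
\tag{10}
$$

The same conditions hold with barred amplitudes, which are independent variables. Generically the only common solution is $e^{i\theta}=1$ in the first case, and there is none in the second.

**(C)** If $z+z_1$ and $z+z_2$ are measured for the same $D$, with $z_1,z_2$ known and $z_1-z_2$ generic, there are at most four candidates for $z$. Each of $\mathcal A_D(z)$ and $\bar{\mathcal A}_D(z)$ lies on two circles with distinct centres.

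**(D)** If $\tilde z\ne z$, the equation $R_D(\tilde z+z_0)=R_D(z+z_0)$ confines $z_0$ to a real hyperplane. Hence, if a finite list of candidates does not depend on the known shift $z_0$, the rate of $z+z_0$ generically selects the true one.

We now go through table 1.

*Step 1: $b,e,c,a$.* The amplitude $b$ is paired. By (A) we can apply an overall phase and, if needed, the mirror map to the second solution so that $\tilde b=b$. The amplitudes $e$, $c$ and $a$ are paired, and $b+e$, $b+c$ and $a+(b+c)$ are measured. Three applications of (B) fix them.

*Step 2: $\phi$ and $g$.* The amplitudes $V=u(g+\tau c)$ and $V'=v(g+\tau'c)$ are paired, and (5) gives $vV-uV'=c/\sqrt2$. By (A), a second solution obeys

$$
\tilde v\,e^{i\theta}V_1-\tilde u\,e^{i\theta'}V_2=vV-uV',\qquad V_1\in\{V,\hat V\},\quad V_2\in\{V',\hat V'\}.
\tag{11}
$$

Generically each pair $(V_1,V_2)$ is a basis of $\mathbb C^2$. The squared moduli of the coefficients of $vV-uV'$ in this basis must add up to $\tilde u^2+\tilde v^2=3$.

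For the pair $(V,V')$, eq. (11) gives $\tilde u=u$, $\tilde v=v$ and $\theta=\theta'=0$. For each of the other three pairs the sum is a rational function of the real and imaginary parts of $V,V'$. It is unbounded, because $V_1$ and $V_2$ can become parallel while $vV-uV'$ stays outside their common line. So it equals 3 only on a null set, and $\phi$ and $g$ are fixed.

*Step 3: $r$.* By (C), the channels $\pi^-\eta$ and $\pi^-\eta'$ leave at most four candidates, which depend only on $r$ and $N$. At fixed $N$, the $K^-\eta$ amplitude contains the free shift $(1-3\tau)a$, whose coefficient is non-zero by (5). Fact (D) fixes $r$.

*Step 4: $k$ and $h$.* Write $Z,H$ for $Z_\eta,H_\eta$ and $Z',H'$ for $Z_{\eta'},H_{\eta'}$. Since $\tau\neq\tau'$, we may use $(Z,Z',H,H',e)$ as coordinates in place of $(k,h,c,g,e)$. The data give $|\mathcal A_d(Z)|^2$, $|\bar{\mathcal A}_d(Z)|^2$, $|\mathcal A_s(Z+H)|^2$ and $|\bar{\mathcal A}_s(Z+H)|^2$. At fixed $H$ these define a polynomial map $\mathbb R^4\to\mathbb R^4$.

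Its Jacobian does not vanish identically. The first two quantities confine $Z$ to a torus. By (9) and $\mu\ne1$, each of $\mathcal A_s$ and $\bar{\mathcal A}_s$ involves both $\mathcal A_d$ and $\bar{\mathcal A}_d$, so each maps a generic tangent plane of the torus onto $\mathbb C$. By the choice of $H$, the differentials of the last two quantities can therefore be any two linear forms on that plane.

By Sard's theorem, and because such a polynomial map pulls null sets back to null sets, the fibre through a generic $Z$ consists of regular points. It is compact, hence finite. The same holds for $Z'$.

We thus have finitely many candidates for

$$
m=vZ-uZ',
\tag{12}
$$

and they do not depend on $e$. The rate of $\bar B^0\to K^0\bar K^0$ is $R_d(m-e)$, so (D) fixes $m$, and with it $k$. Next, (C) leaves at most four candidates for $n$, which do not depend on $H$. Applying (D) to $\bar B_s\to\pi^0\eta$ fixes $n$, and with it $h$.

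*Step 5: $w$.* The three channels $\bar B^0\to XY$ place $\mathcal A_d(w)$ on three circles with centres $-\mathcal A_d(w_{XY})$. The three points $(\tau_X\tau_Y,\bar\tau)$ are not collinear because $\tau\neq\tau'$. By (6), the centres are then generically not collinear either, so the circles share only one point. The same applies to $\bar{\mathcal A}_d(w)$. This completes the proof.

## 4 Exact ranges of the weak-annihilation amplitudes

The present data are far from complete. In the ten channels that contain $h$ or $w$, the only quantities measured, to our knowledge, are the rates of $\bar B^0\to\pi^0\eta$, $\bar B^0\to\pi^0\eta'$ and $\bar B_s\to\eta'\eta'$ [17]. We denote these by $R$, $R'$ and $R''$. Let $\mathcal D$ consist of these three rates and of *any* observables of the other 24 channels, including mixing-induced asymmetries. Upper limits are discussed separately below.

**Result 3.** *Hold $\phi,a,b,c,e,g,r$ fixed. All observables in $\mathcal D$ are constant on the following generically six-dimensional family.*

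1. *The amplitude $k$ is replaced by $e^{i\theta}k$, so that $m=e-e^{i\theta}k$. Any $\theta$ is allowed for which*
$$
\cos\chi\equiv\frac{v^2R-u^2R'-\|m\|^2}{2u\sqrt{R'}\,\|m\|}\in[-1,1].
\tag{13}
$$
2. *For each such $\theta$, $n=n_0+\delta$, where $\delta$ runs over the two-sphere ${\rm Re}\langle m,\delta\rangle=0$, $\|\delta\|=\rho$, with*
$$
\rho=\frac{\sqrt{2R'}}{v}\sin\chi,\qquad n_0=\Big(2\tau'-\frac{\sqrt{2R'}\cos\chi}{v\,\|m\|}\Big)m .
\tag{14}
$$
3. *For each $(\theta,\delta)$, $w$ runs over the three-sphere on which the $\bar B_s\to\eta'\eta'$ rate equals $R''$.*

*If $\mathcal D$ contains all rates and direct CP asymmetries of the 24 channels, there are generically no other solutions, apart from the overall phase, the overall mirror map and the replacement $k\to\hat k$.*

To prove this, note that among the 24 channels $k$ occurs only in $\bar B_{(s)}\to K^0\bar K^0$, where it is the entire amplitude. Its phase is therefore unobservable there.

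Now regard $\mathbb C^2$ as Euclidean $\mathbb R^4$ with the product ${\rm Re}\langle\cdot,\cdot\rangle$. By (12), $vZ=m+uZ'$. The rates $R=\|Z\|^2$ and $R'=\|Z'\|^2$ thus fix the length of $Z'$ and its angle $\chi$ to $m$, and nothing else. Splitting $n=2\tau'm-\sqrt2Z'/v$ into parts along and orthogonal to $m$ gives (14). The amplitude $w$ enters $\mathcal D$ only through $R''$. Finally, steps 1–3 of section 3 use only the 24 channels, and together with (A) for $k$ they give the last statement.

Any combination that involves $k$, $h$ or $w$ varies on this family. Of the five pure-annihilation combinations (4), only

$$
e=E+2P_A\qquad\text{and}\qquad a+r-g=A+A_S
\tag{15}
$$

can therefore be determined from $\mathcal D$. The others behave as follows.

- The amplitudes $\beta_2$ and $\beta_{S2}$ move on circles of radius $|k^T|$ around $a^T$ and $(r-g)^T$.
- At fixed $\theta$, $\beta_{S1}$ fills an ellipse centred at $(g-e^{i\theta}k-n_0)^T$, with semi-axes
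$$
\frac{\rho}{|\lambda_u^{(d)}|\sin\alpha}\qquad\text{and}\qquad 
\rho\,\sqrt{\frac1{|\lambda_u^{(d)}|^2\sin^2\alpha}-\frac{|m^T|^2}{\|m\|^2}}\ ,
\tag{16}
$$
where $\alpha$ is the angle of the unitarity triangle. The minor axis points along $m^T$.
- At fixed $(\theta,\delta)$, $w^T$ fills a disc of radius $\sqrt{R''}\,|\lambda_t^{(s)}|/(2v^2|J_d|)$.

The penguin components follow from $T\leftrightarrow P$ and $\lambda_u\leftrightarrow\lambda_t$.

To derive (16), write $z^T=\langle\zeta,z\rangle$. Then $\|\zeta\|^2=(G_d^{-1})_{11}=1/(|\lambda_u^{(d)}|\sin\alpha)^2$. A linear map of rank two sends a two-sphere onto a filled ellipse. Its extent in the direction $e^{i\varphi}$ is $\rho$ times the length of the part of $e^{i\varphi}\zeta$ orthogonal to $m$, that is

$$
\max_\delta{\rm Re}\,(e^{-i\varphi}\delta^T)=\rho\sqrt{\|\zeta\|^2-\big[{\rm Re}\,(e^{-i\varphi}m^T)\big]^2/\|m\|^2}\ .
\tag{17}
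$$

The extremes in $\varphi$ are (16). The disc follows in the same way, with $G_s$ in place of $G_d$ and no orthogonality condition.

For orientation we evaluate these formulas at central values, neglecting differences in lifetimes and phase space. We take $\phi=39.3^\circ$, so $u=0.461$ and $v=1.670$, and the CKM factors quoted in [7], for which $\sin\alpha\simeq1$. Amplitudes are in units of $m_B^2F^{B\pi}f_\pi$, with $F^{B\pi}=0.26$ and $f_\pi=130$ MeV. A branching fraction is then $\mathcal N^2R_D$, with $\mathcal N|\lambda_u^{(d)}|=2.63\times10^{-3}$ and $\mathcal N|\lambda_t^{(d)}|=6.16\times10^{-3}$.

In units of $10^{-6}$, the $B^0$ branching fractions to $\pi^0\eta$, $\pi^0\eta'$, $K^0\bar K^0$ and $K^+K^-$ are $0.41$, $1.2$, $1.21$ and $0.079$. Those of $B_s$ to $K^0\bar K^0$ and $\eta'\eta'$ are $17.6$ and $33$ [7,17]. The triangle inequality for $m=e-e^{i\theta}k$ gives $0.82\le10^3\mathcal N\|m\|\le1.38$. By (13), every $\theta$ is then allowed, and $\sin\chi\ge0.68$. The resulting sizes are collected in table 2.

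| combination | region | tree | penguin |
|---|---|---|---|
| $A-2P_A$, $A_S+2P_A$ | circle, radius | $\approx0.25$ | $\approx0.14$ |
| $E_S-2P_A$ | ellipse, semi-major axis | $0.24$–$0.35$ | $0.10$–$0.15$ |
| $P_A+P_{SS}$ | disc, radius | $2.7$ | $0.05$ |

*Table 2: Regions on which $\mathcal D$ is exactly constant, at central values and before imposing upper limits. The first row uses (8) with $|k^T|\simeq|y|/|\lambda_u^{(d)}|$ and $|k^P|\simeq|x|/|\lambda_t^{(d)}|$, which holds to better than 10%.*

The tree entries of the first two rows are as large as the largest amplitudes reported in [3,6], although no experimental error has entered. More precise values of the same observables will not shrink these regions unless the central values move.

Upper limits on the remaining channels act as inequalities. They can cut the regions, and they are essential for $w^T$, but they do not lower the dimension of the family where they are strictly satisfied. Their effect on the two-sphere can be quantified. A shift $h\to h-\delta$, $w\to w+\tau'\delta$ keeps both $\eta'\eta'$ amplitudes fixed. It changes the $\eta\eta'$ amplitude by $-\delta/\sqrt2$ and the $\eta\eta$ amplitude by $-\sqrt2u\delta/v$. On their own these shifts correspond to $B^0$ branching fractions of at most $0.43\times10^{-6}$ and $0.07\times10^{-6}$, below the limits of $1.2\times10^{-6}$ and $1.0\times10^{-6}$ [17]. How much of the sphere is cut depends on its centre.

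**Result 4.** *At fixed $\phi$, the observables measured so far generically constrain exactly 29 of the 35 real parameters. At least six more observables are needed to leave only finitely many solutions, and the six in the last column of table 3 suffice.*

| unknown | already measured | to be added |
|---|---|---|
| $b$, up to its phase | $\mathcal B,A_{\rm CP}(\pi^+K^-)$; $\mathcal B(B_s\to K^+\pi^-)$ | |
| $e$ | $\mathcal B,A_{\rm CP}(\pi^+\pi^-)$; $\mathcal B(B_s\to K^+K^-)$; $\mathcal B(K^+K^-)$ | |
| $c$ | $\mathcal B,A_{\rm CP}$ of $\pi^-\pi^0$ and $\pi^0\pi^0$ | |
| $a$ | $\mathcal B,A_{\rm CP}(\pi^-\bar K^0)$; $\mathcal B(K^-K^0)$; $\mathcal B(K^-\pi^0)$ | |
| $g$ | $\mathcal B,A_{\rm CP},S_{\rm CP}(\bar K^0\eta')$; $\mathcal B(\bar K^0\eta)$ | |
| $r$ | $\mathcal B,A_{\rm CP}$ of $\pi^-\eta$ and $\pi^-\eta'$ | |
| $k,h$ | $\mathcal B,A_{\rm CP}(K^0\bar K^0)$; $\mathcal B(B_s\to K^0\bar K^0)$; $\mathcal B(\pi^0\eta)$; $\mathcal B(\pi^0\eta')$ | $A_{\rm CP}(\pi^0\eta)$; $A_{\rm CP}(\pi^0\eta')$; $\mathcal B(B_s\to\pi^0\eta')$ |
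| $w$ | $\mathcal B(B_s\to\eta'\eta')$ | $\mathcal B(\eta\eta)$; $\mathcal B(\eta\eta')$; $\mathcal B(\eta'\eta')$ |

*Table 3: A minimal set of 35 observables. $S_{\rm CP}$ is the mixing-induced asymmetry. Unlabelled final states refer to $B^-$ or $\bar B^0$.*

By Result 3 the Jacobian of $\mathcal D$ has rank at most 29, and each new observable raises the rank by at most one. It remains to show that the $35\times35$ Jacobian of table 3 is generically non-singular. It is block triangular, so we check the rows in turn.

- For $b$, the three observables are local coordinates modulo the phase, by (8).
- For $e$, $a$ and $g$, the first three observables locally fix one amplitude $z$ up to its phase. The fourth is a rate $R_D(z+z_0)$ with $z_0$ known, and it generically varies with that phase.
- For $c$ and $r$, the circles of (C) generically cross transversally.
- For $k,h$, the $K^0\bar K^0$ data leave the phase $\theta$, and the four $\bar B^0\to\pi^0X$ observables then give a curve $n(\theta)$. Along it $dZ'/d\theta\neq0$. Otherwise (12) would give $v\,dZ/d\theta=-ik$, and constancy of $\|Z\|$ would require the non-generic condition ${\rm Im}\langle Z,k\rangle=0$. Since $H'$ is a free shift, $R_s(Z'+H')$ generically varies along the curve.
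- For $w$, the gradients of the three $B^0$ rates are proportional to $w+w_{XY}$. They are generically independent, because the $w_{XY}$ are not collinear. The $B_s$ amplitude contains the additional free shift $(1-3\tau')(\tau'c+g)$, which makes the fourth gradient independent.

The data therefore form a generically regular polynomial map with compact fibres, and its generic fibre is finite modulo the overall phase.

The two-sphere of Result 3 does not rely on exact $SU(3)$. Suppose only that $E_S\in\mathbb C^2$ is a free parameter that is absent from the 24 channels, and that

$$
Z=Z_0+\kappa E_S,\qquad Z'=Z_0'+\kappa'E_S ,
\tag{18}
$$

with real non-zero $\kappa,\kappa'$ and with $Z_0,Z_0'$ independent of $E_S$. This covers the factorisable breaking of [8], apart from any ranges imposed on the fit parameters. Then $\kappa'Z-\kappa Z'$ does not depend on $E_S$, and the argument leading to (14) goes through. The amplitude $E_S$ runs over a two-sphere of radius $\sqrt{R'}\sin\chi/|\kappa'|$, where $\chi$ is now the angle between $Z'$ and $\kappa'Z_0-\kappa Z_0'$.

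The rate $R''$ is restored by adjusting $P_{SS}$. If $P_{SS}^T$ is set to zero, as in [8], the penguin component alone suffices. The only condition is that the tree component of the $\bar B_s\to\eta'\eta'$ amplitude stays below $\sqrt{R''}|\lambda_t^{(s)}|/|J_d|\simeq15$. The circle in $\theta$, in contrast, is guaranteed only in the symmetry limit.

Theory input can replace some of the missing data. The relations of [9] fix the ratio $z^P/z^T$ for the $\mathbf{15}$-plet amplitudes $A+E=a+e-k$ and $A_S+E_S=r-n$. The first condition then determines $\theta$. The second restricts $n$ to a complex line, on which $R$ and $R'$ define two circles. The first three flat directions thus generically collapse to at most two points. Fits with these relations [10] and without them [6,8] therefore differ in which annihilation amplitudes they can determine at all.

## 5 Conclusion

We have replaced the numerical estimate of weak annihilation in $B\to PP$ decays by an exact description of the solutions of the $SU(3)$ fit. Complete rates and direct CP asymmetries generically determine all 36 parameters up to one mirror ambiguity, which a mixing-induced asymmetry resolves. The observables measured so far determine only the annihilation combinations $E+2P_A$ and $A+A_S$. The other three move on circles, ellipses and discs given in closed form, and for $\beta_{S1}$ a degeneracy of the same form persists with factorisable flavour breaking.

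These results concern exact data, and they do not quantify how experimental errors or non-factorisable $SU(3)$ breaking displace the solutions. On the experimental side, the direct CP asymmetries of $\bar B^0\to\pi^0\eta^{(\prime)}$, together with the rates of $\bar B_s\to\pi^0\eta'$ and $\bar B^0\to\eta^{(\prime)}\eta^{(\prime)}$, would remove every flat direction of the symmetric fit.
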